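\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Fillings of genus--$1$ open books via the chain relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur and Van Horn-Morris found contact $3$--manifolds of support genus one whose Stein fillings have bounded size but infinitely many homology groups. We give a short proof of their theorem from a single word in three Dehn twists. The braid relations produce the fillings. Inserting letters turns the word into the genus--$2$ chain relation, and this determines the Euler characteristic of every Stein filling. The same word gives their theorem on $4$--braids.
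\end{abstract}

\maketitle

\section{Introduction}

The \emph{support genus} of a contact $3$--manifold is the least page genus among the open books that support it in the sense of Giroux \cite{Gi}. When it is zero, the Stein fillings are tightly constrained \cite{Et,We}. When it is one, much less is true. There can be infinitely many fillings with distinct homology \cite{Ya}, and Stenhede has recently shown that there can be \emph{arbitrarily large} ones, that is, fillings of unbounded Euler characteristic \cite{St}. Baykur and Van Horn-Morris \cite{BV} proved that the first phenomenon occurs without the second. We reprove their theorem in the following form, in which the exact value in (3) replaces their upper bound.

\begin{mthma}
There are pairwise non-diffeomorphic contact $3$--manifolds $(Y_m,\xi_m)$, $m\geq 0$, each supported by a genus--$1$ open book, with these properties.
\begin{enumerate}
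\item For every $n\geq 0$, the open book bounds a genus--$1$ allowable Lefschetz fibration on a Stein filling $X_{n,m}$ with $H_1(X_{n,m};\Z)\cong\Z^m\oplus\Z/n\Z$. For fixed $m$, these fillings are pairwise homotopy inequivalent.
\item The support genus of $(Y_m,\xi_m)$ is one.
\item Every Stein filling of $(Y_m,\xi_m)$ has $\chi=2-m$ and $b_2\leq 4$.
\end{enumerate}
\end{mthma}

\noindent Baykur \cite{Bay} and Ozbagci \cite{Oz} have recently found \emph{planar} contact manifolds with infinitely many Stein fillings of bounded size. These do not yield Theorem~A, since the fillings of a planar contact manifold realize only finitely many homology groups \cite{BV}.

The proof in \cite{BV} obtains the fillings from the star relation. It obtains the support genus from the finiteness result just mentioned, which rests on Wendl's classification and on a bound for planar factorizations. It bounds the fillings by building a cap from an elliptic fibration on the K3 surface, and then applying the theory of Calabi--Yau caps \cite{LMY} and Eliashberg's splitting theorem for fillings of connected sums.

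We need none of these steps. The main observation is that the monodromy becomes the chain word $(t_1t_2t_3t_4t_5)^6$ when positive letters are inserted (Lemma~\ref{chain}). After adding handles, every filling can therefore be closed up by a disk bundle over one surface, and the adjunction formula controls the canonical class. Two lines of braid relations replace the star relation. Comparing $b_1$ of two fillings gives the support genus, and handle cancellation replaces the splitting theorem. Seiberg--Witten theory enters once, through results of Taubes, Li and Bauer that also underlie \cite{LMY}.

Our computation takes place in the braid group, so it also gives the second theorem of \cite{BV}.

\begin{mthmb}
Infinitely many pairwise non-conjugate $4$--braids have infinitely many Hurwitz classes of quasipositive factorizations. One of them closes to a $2$--component transverse link which, up to transverse isotopy, bounds infinitely many complex analytic annuli in $D^4$ whose complements have pairwise non-isomorphic fundamental groups.
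\end{mthmb}

Several ideas here are borrowed. Our monodromy is the one that \cite{BV} uses for Theorem~B. Its partial conjugates, their homology and the use of $S^1\times S^2$ summands also come from \cite{BV}; for earlier partial conjugations see \cite{OS,Ya}. Showing that $K\cdot[\omega]=0$ on a capped filling is the method of Li, Mak and Yasui \cite{LMY}; see also \cite{SV}. Etnyre and Golla \cite{EG} cap branched covers by completing a braid to a plane sextic, and Lemma~\ref{chain} is an instance of their device. Our contribution is the shorter route that results from applying it to this monodromy. No result of \cite{BV} is used in the proofs.

\section{Background}

We write $\Sigma_g^k$ for the compact oriented surface of genus $g$ with $k$ boundary components, $\Gamma_g^k$ for its mapping class group, and $t_c$ for the positive Dehn twist along $c$. Mapping classes compose as functions, so $f\,t_c\,f^{-1}=t_{f(c)}$.

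\subsection{Open books and Stein fillings}\label{stein}

A factorization of $\phi$ into $\ell$ positive twists along homologically nontrivial curves in $F$ defines an allowable Lefschetz fibration with fiber $F$. Its total space $X$ is a Stein filling of the contact manifold supported by the open book $(F,\phi)$ \cite{LP,AO}. We have $\chi(X)=\chi(F)+\ell$, and $H_1(X)$ is the quotient of $H_1(F)$ by the $\ell$ curves.

Now let $X$ be \emph{any} Stein filling of the contact manifold $Y$ supported by $(F,\phi)$. It has no handles of index above two, so $b_3(X)=0$ and $b_1(X)\leq b_1(Y)\leq b_1(F)$. Adding a $1$--handle to $F$ is realized by attaching a Stein $1$--handle to $X$. Multiplying $\phi$ by a positive twist along a homologically nontrivial curve is realized by attaching a Stein $2$--handle \cite{El,G1}. We also use Etnyre's obstruction \cite[Theorem~4.1]{Et}: every symplectic filling of a planar contact manifold has negative definite intersection form.

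\subsection{Closed symplectic $4$--manifolds}

We quote three facts.

\begin{itemize}
\item[(F1)] The contact manifold supported by $(\Sigma_2^2,t_{\delta_1}t_{\delta_2})$, where $\delta_1,\delta_2$ are the boundary curves, is the concave boundary of a disk bundle $D$ whose zero section $C$ is a symplectic surface of genus $2$ with $C\cdot C=2$. This is the one-vertex case of \cite[Theorem~1.1]{G2}.
\item[(F2)] A genus--$2$ Lefschetz fibration over $S^2$ with $\ell$ vanishing cycles, all nonseparating, has signature $-3\ell/5$ \cite{Ma}.
\item[(F3)] If a closed symplectic $4$--manifold $(M,\omega)$ has $b^+\geq 2$ and its canonical class satisfies $K\cdot[\omega]=0$, then $\chi(M)\in\{0,24\}$. Indeed, $K=0$ by Taubes \cite{Ta}, and then $M$ has the rational homology of the K3 surface or of a torus bundle over a torus \cite[Theorem~1.1]{Li}; see also \cite{Bau}.
\end{itemize}

\subsection{Braided surfaces}\label{braided}

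A \emph{quasipositive factorization} writes a $4$--braid as a product of $\ell$ conjugates of the Artin generators $\sigma_i$. It defines a braided surface $S\subset D^4$, made of four disks and $\ell$ bands, which bounds the closed braid. By Rudolph \cite{R1,R2}, $S$ can be realized as a complex curve whose boundary is transversely isotopic to the closed braid. The double cover of $D^4$ branched along $S$ is the Lefschetz fibration with fiber $\Sigma_1^2$ obtained by replacing $\sigma_1,\sigma_2,\sigma_3$ with the twists along a chain of three curves \cite{LP}. Hurwitz moves and global conjugation preserve its diffeomorphism type.

\section{Preliminary results}

View $\Sigma_2^2$ as a regular neighborhood of a chain of curves $c_1,\dots,c_5$, and put $t_i=t_{c_i}$. The $t_i$ satisfy the braid relations and the chain relation
\[
(t_1t_2t_3t_4t_5)^6=t_{\delta_1}t_{\delta_2}
\]
\cite[Section~4.4]{FM}. A regular neighborhood $F_0$ of $c_1\cup c_2\cup c_3$ is a copy of $\Sigma_1^2$, and $\Sigma_2^2$ is obtained from it by adding two $1$--handles. On $F_0$ define
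\[
\eta=t_1^2\,t_3,\qquad
\psi=(\eta^{-1}t_2\,\eta)\;t_2\;(\eta\,t_2\,\eta^{-1}),\qquad
\phi=\psi\,t_2 .
\]
We extend these by the identity to any surface containing $F_0$.

\begin{lemma}\label{commute}
The braid relations imply that $\psi$ commutes with $t_1$.
\end{lemma}

\begin{proof}
Put $v=t_2t_1^2t_2$. Then
\begin{gather*}
v\,t_1=t_2t_1(t_2t_1t_2)=(t_1t_2t_1)t_1t_2=t_1v,\\
\eta\,\psi\,\eta=t_2t_1^2\,(t_3t_2t_3)\,t_1^2t_2=v\,t_3\,v .
\end{gather*}
Thus $\psi$ is a word in $v$, $t_3$ and $\eta$, each of which commutes with $t_1$.
\end{proof}

\begin{lemma}\label{chain}
In $\Gamma_2^2$ we have $\phi\,Q=t_{\delta_1}t_{\delta_2}$, where $Q$ is a product of $26$ positive Dehn twists along nonseparating curves.
\end{lemma}

\begin{proof}
Since $u\,t_i\,w=uw\,(w^{-1}t_iw)$, inserting a letter $t_i$ anywhere in a word multiplies it on the right by a positive twist along a nonseparating curve. Six insertions cancel the two copies of $\eta^{-1}$ in $\phi=\eta^{-1}t_2\,\eta\,t_2\,\eta\,t_2\,\eta^{-1}t_2$. What remains is
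\[
t_2\,\eta\,t_2\,\eta\,t_2\,t_2=(t_2t_3)(t_1)(t_1t_2t_3)(t_1)(t_1t_2)(t_2).
\]
Twenty more insertions fill out each of the six brackets to $t_1t_2t_3t_4t_5$.
\end{proof}

\section{Constructing and bounding the fillings}

Let $F_m\cong\Sigma_1^{m+2}$ be the boundary connected sum of $F_0$ with $m$ annuli. Let $(Y_m,\xi_m)$ be the contact manifold supported by $(F_m,\phi)$.

\begin{lemma}\label{fillings}
For each $n\geq0$, the open book $(F_m,\phi)$ bounds an allowable Lefschetz fibration $X_{n,m}$ with four vanishing cycles and $H_1(X_{n,m};\Z)\cong\Z^m\oplus\Z/n\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{commute}, $\phi=(t_1^n\,\psi\,t_1^{-n})\,t_2$. This is a positive factorization $P_n$ along the nonseparating curves $t_1^n\eta^j(c_2)$, for $j=-1,0,1$, and $c_2$. The curves $c_1,c_2,c_3$ and the cores of the annuli form a basis of $H_1(F_m)$. With suitable orientations,
\[
[\,t_1^n\eta^j(c_2)\,]=c_2+n\,c_1+j\,(2c_1+c_3).
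\]
So the four curves impose exactly the relations $c_2=0$, $nc_1=0$ and $c_3=-2c_1$.
\end{proof}

\begin{proposition}\label{bound}
Every Stein filling $X$ of $(Y_0,\xi_0)$ has $\chi(X)=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{chain} and Section~\ref{stein}, two $1$--handles and $26$ $2$--handles enlarge $X$ to a Stein filling $X\cup W$ of the contact manifold supported by $(\Sigma_2^2,t_{\delta_1}t_{\delta_2})$. The cobordism $W$ does not depend on $X$. By (F1) we obtain a closed symplectic manifold
\[
M=X\cup W\cup D,\qquad \chi(M)=\chi(X)+24-2 .
\]
We check the two hypotheses of (F3).

The form $\omega$ is exact on $M\setminus C$, which deformation retracts to $X\cup W$. Hence $[\omega]$ is a multiple of the Poincar\'e dual of $C$. Adjunction gives $K\cdot C=2g(C)-2-C\cdot C=0$, so $K\cdot[\omega]=0$.

Since $C\cdot C>0$, to get $b^+(M)\geq2$ it suffices to find a class of positive square in $W$. We find it using the filling $X_{1,0}$, which has $\chi=2$ and $b_1=0$, and so $b_2=1$. The factorization $P_1Q$ of $t_{\delta_1}t_{\delta_2}$ defines a genus--$2$ pencil on $N=X_{1,0}\cup W\cup D$ with two base points and $30$ nonseparating vanishing cycles. Thus $\chi(N)=24$, and $\sigma(N)=-18+2$ by (F2), so $b^+(N)\geq3$. A positive definite $3$--dimensional subspace of $H_2(N;\R)$ contains a nonzero class orthogonal to both $H_2(X_{1,0};\R)\cong\R$ and $C$. This class comes from $W$, by exactness of
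\[
H_2(W;\R)\to H_2(N;\R)\to H_2(N,W;\R)\cong H^2(X_{1,0}\sqcup D;\R).
\]

Now (F3) gives $\chi(X)\in\{-22,2\}$. Since $\chi(X)\geq1-b_1(F_0)=-2$, we conclude that $\chi(X)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The manifolds $Y_m=Y_0\,\#\,m(S^1\times S^2)$ have distinct first Betti numbers. Part (1) is Lemma~\ref{fillings}.

For (2), note that $b_1(Y_m)\geq b_1(X_{0,m})>b_1(X_{1,m})$. So $H_1(Y_m;\R)\to H_1(X_{1,m};\R)$ has a kernel. By the exact sequence of the pair, $H_2(X_{1,m};\R)\to H_2(X_{1,m},Y_m;\R)$ is not onto, which means that the intersection form of $X_{1,m}$ is degenerate. By Etnyre's obstruction, $\xi_m$ is not planar.

For (3), multiply $\phi$ by a positive twist along the core of each of the $m$ annuli. The result is an $m$--fold positive stabilization of $(F_0,\phi)$, so it supports $(Y_0,\xi_0)$. Hence $m$ Stein $2$--handles turn any Stein filling $X$ of $(Y_m,\xi_m)$ into one of $(Y_0,\xi_0)$. Proposition~\ref{bound} gives $\chi(X)=2-m$. Finally $b_1(X)\leq b_1(F_m)=m+3$, so $b_2(X)=\chi(X)-1+b_1(X)\leq4$.
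\end{proof}

\begin{remark}
Since $K\cdot C=0$, the bundle $D$ is a Calabi--Yau cap. A reader willing to quote \cite[Theorem~1.3]{LMY}, as \cite{BV} does, can end the proof of Proposition~\ref{bound} as soon as $W$ and $D$ are in place. This gives the boundedness asserted in \cite{BV}, though not the value of $\chi$.
\end{remark}

The proof of Theorem~B follows the outline in \cite{BV}, with Lemma~\ref{commute} supplying the relation directly in the braid group.

\begin{proof}[Proof of Theorem~B]
Read $\eta$, $\psi$ and $P_n$ as $4$--braids, with $\sigma_i$ in place of $t_i$. The braids $\psi\,\sigma_2^k$, $k\geq1$, have distinct exponent sums, so no two are conjugate. By Lemma~\ref{commute}, each has the quasipositive factorizations $P_n\,\sigma_2^{k-1}$, $n\geq 0$. Repeating a vanishing cycle does not change $H_1$, so by Lemma~\ref{fillings} the associated double branched covers have $H_1\cong\Z/n\Z$. The factorizations are therefore pairwise Hurwitz inequivalent.

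Now take $k=1$ and $n$ odd, and let $S_n$ be the complex curve given by $P_n$ as in Section~\ref{braided}. The four factors of $P_n$ induce the transpositions $(14)$, $(13)$, $(14)$, $(23)$. These act transitively and their product is a $3$--cycle, so $S_n$ is connected with two boundary components. As $\chi(S_n)=4-4=0$, it is an annulus.

Since $S_n$ is connected, $G_n=\pi_1(D^4\setminus S_n)$ has abelianization $\Z$, and so it has a unique subgroup $G_n'$ of index two. This subgroup is $\pi_1(X_{n,0}\setminus\widetilde S_n)$, where $\widetilde S_n$ is the preimage of $S_n$. The kernel of the surjection $H_1(G_n')\to H_1(X_{n,0})$ is generated by a meridian of $\widetilde S_n$. The map $H_1(G_n')\to H_1(G_n)=\Z$ has image $2\Z$ and sends this meridian to $2$. Hence $H_1(G_n')\cong\Z\oplus\Z/n\Z$, and the groups $G_n$ are pairwise non-isomorphic.
\end{proof}

\end{document}
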